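\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Buck Passers and Buck Holders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of a finite directed graph is a player who chooses, from a compact set, the probabilities with which she forwards a buck. A passer wants the buck to visit her rarely, and a holder wants it to visit her often. Cominetti, Quattropani, and Scarsini proved that if all players are passers, then some profile is a Nash equilibrium for every initial distribution of the buck. They left the case of holders open. We settle that case by means of a continuous lexicographic potential. We then prove that, when the strategy sets are convex, such a prior-free equilibrium exists for every mixture of passers and holders, although these games are discontinuous and have no potential in general. Both results allow the reward of a visit to depend on the player's strategy, and neither restricts the number of recurrent classes. As a consequence, every finite stochastic game in which each player controls one state, and is paid only there, has an exact stationary equilibrium for the long-run average payoff.
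\end{abstract}

\section{Introduction.}

In many networks the nodes steer a random walk and care about how often it comes back to them. The PageRank of a webpage \cite{BP} is the frequency with which a random surfer lands on it, and the owner of the page can raise this frequency through her choice of links \cite{HS}. If the object that travels through the network is a chore, the incentive is reversed.

Cominetti, Quattropani, and Scarsini \cite{CQS} introduced a model for both situations. The traveling object is called a buck, and each player selects one row of its transition matrix. Their main existence theorem concerns the buck-passing game, where everybody dislikes the buck. It states that compactness of the strategy sets guarantees a Nash equilibrium that is \emph{prior-free}, that is, valid for every initial distribution. For the buck-holding game, where everybody likes the buck, they reach this conclusion when the strategy sets are finite or when every profile has a single recurrent class. They point out that their argument does not extend to general compact sets.

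The two attitudes can also coexist, since a request that is a burden for one agent may be business for another. This paper treats the open holding case and the coexistence case. In both, the difficulty is that long-run frequencies are discontinuous. When a transition probability tends to zero, a recurrent class may split in the limit, and a limit of equilibria need not be an equilibrium.

\subsection{Our contribution.}

Player $i$ chooses her row $\pi_i$ in a compact set $\Xi_i$ and collects $r_i(\pi_i)$ whenever she has the buck. The function $r_i$ is continuous, and is either negative (she is a \emph{passer}) or positive (she is a \emph{holder}). We prove that a prior-free Nash equilibrium exists in each of the following cases:
\begin{enumerate}
\item[(i)] all players are passers, or all players are holders (Theorem~\ref{th:onetype});
\item[(ii)] the types are arbitrary, each $\Xi_i$ is convex, and each $r_i$ is concave (Theorem~\ref{th:main}).
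\end{enumerate}
The existence theorem of \cite{CQS} is case (i) with $r_i\equiv-1$, and the question left open there is case (i) with $r_i\equiv1$.

For (i) we replace the real-valued potential of \cite{CQS}, which is not lower semicontinuous, by a vector of spanning-forest polynomials ordered lexicographically. We show that a real-valued lower semicontinuous potential does not exist in general.

Case (ii) is our main result. Improvement paths can cycle, so no potential is available. We split the graph into maximal \emph{traps}, which are sets that no passer can leave and no holder has to leave. In each of them we solve an auxiliary game defined by spanning trees, with passers forced to tremble. The central step shows that the equilibrium conditions keep a spanning tree alive as the trembles vanish, so that the limit avoids the discontinuities. Convexity cannot be dropped, even for one player.

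Finally, the equilibria resist history-dependent deviations. With finitely many actions, the rewards may also have arbitrary signs. This gives exact stationary equilibria for a class of undiscounted stochastic games with no ergodicity assumption (Theorem~\ref{th:stochastic}).

\subsection{Related literature.}

The closest work is \cite{CQS}; see Theorems~6 and~8 and Proposition~9 there. We borrow two of its ideas. The first is that the trees rooted at a player do not involve her strategy. The second is to follow a spanning tree of maximal weight along a sequence of profiles. In \cite{CQS} that tree survives in the limit because a potential \cite{MS} is monotone along the sequence. With two types of players a different reason is needed. For PageRank games, in which the chain always has one recurrent class, see \cite{HS,CCCF}.

Jin, Muthukumar, and Sidford \cite{JMS} study stochastic games in which each player controls one state and is rewarded only there. For discounted rewards of a common sign they obtain a potential and deterministic equilibria. The determinant behind our Theorem~\ref{th:lex} is, at a fixed discount factor, essentially their potential. For mixed signs they show that deciding whether a deterministic equilibrium exists is NP-hard. Their average-reward results assume bounded mixing times, which excludes the profiles that cause the difficulty here. Comparing expansions in the discount rate lexicographically goes back to Blackwell \cite{Bla}. Trembles are due to Selten \cite{Sel}, and our traps adapt a standard notion from games on graphs \cite{Zie}.

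Finite discounted stochastic games have stationary equilibria \cite{Fin}, but general results for average payoffs rely on history-dependent strategies. This is true of the theorem of Thuijsman and Raghavan \cite{TR} for perfect information. It is also true of the recent theorem of Neyman \cite{Ney}, which gives $\eps$-equilibria for convex semialgebraic action sets and multi-affine payoffs and transitions. Kuipers et al.\ \cite{KFSV} obtain subgame-perfect $\eps$-equilibria in deterministic recursive games where each player controls one state. In that class exact subgame-perfect equilibria can fail to exist \cite{SV}, so some restriction on the rewards, such as ours, is needed.

\subsection{Organization of the paper.}

Section~\ref{se:notation} fixes the terminology and Section~\ref{se:game} defines the game. Section~\ref{se:forests} collects the facts on spanning forests that we use. Sections~\ref{se:onetype} and~\ref{se:twotypes} prove existence with one and with two types of players. Section~\ref{se:stochastic} is devoted to stochastic games.

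\section{Graph terminology and notation.}\label{se:notation}

Let $V=\{1,\dots,n\}$. For $B\subseteq V$, we write $\Delta(B)$ for the set of probability vectors on $V$ with support in $B$. A stochastic matrix $\pi$ has rows $\pi_i\in\Delta(V)$, and $(x,\pi_{-i})$ is the matrix obtained by replacing row $i$ with $x$. The graph of $\pi$ has an edge $(i,j)$ whenever $\pi_{ij}>0$. Loops are allowed.
\begin{enumerate}
\item[(a)] A vertex $j$ is \emph{accessible} from $i$ if $j=i$ or a directed path leads from $i$ to $j$.
\item[(b)] A nonempty set of vertices is \emph{closed} if no edge leaves it. A \emph{recurrent class} is a minimal closed set. Vertices that lie in no recurrent class are \emph{transient}.
\item[(c)] A \emph{spanning forest} is a set of edges of the complete directed graph on $V$ that contains no loop or cycle and gives each vertex out-degree at most one. Its \emph{roots} are the vertices of out-degree zero.
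\item[(d)] A \emph{spanning tree} is a spanning forest with one root. There are $n^{n-1}$ of them.
\end{enumerate}
A closed set that meets a recurrent class contains it. In particular, $i$ is transient if a closed set that does not contain $i$ is accessible from $i$.

\section{The game with passers and holders.}\label{se:game}

Each player $i\in V$ has a nonempty compact strategy set $\Xi_i\subseteq\Delta(V)$ and a continuous reward function $r_i\colon\Xi_i\to\R$. She is either a \emph{passer}, with $r_i<0$ on $\Xi_i$, or a \emph{holder}, with $r_i>0$ on $\Xi_i$. A profile $\pi\in\Xi=\prod_i\Xi_i$ and a prior $\mu\in\Delta(V)$ determine a Markov chain $(X_t)_{t\ge0}$. The payoff that player $i$ maximizes is
\[
u_i(\pi,\mu)=r_i(\pi_i)\;\E_\mu\Big[\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\mathbf 1_{\{X_t=i\}}\Big].
\]
The constrained games of \cite{CQS} correspond to $r_i\equiv-1$ for all $i$, or $r_i\equiv1$ for all $i$, with $\Xi_i$ supported on the out-neighbors of $i$ in a given graph. In all our examples the rewards are $\pm1$, and the type of a player with only one strategy is immaterial.

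\begin{definition}
A profile $\pi\in\Xi$ is a \emph{prior-free Nash equilibrium} (PFNE) if $u_i(x,\pi_{-i},\mu)\le u_i(\pi,\mu)$ for all $i\in V$, $x\in\Xi_i$, and $\mu\in\Delta(V)$.
\end{definition}

Let $H_i=\inf\{t\ge0:X_t=i\}$ and $T_i=\inf\{t\ge1:X_t=i\}$, and put
\[
\rho_i(\pi)=\frac1{\E_i[T_i]},\qquad v_i(\pi)=r_i(\pi_i)\,\rho_i(\pi).
\]
Here $1/\infty=0$, so that $\rho_i(\pi)=0$ exactly when $i$ is transient.

\begin{lemma}\label{le:prior}
We have $u_i(\pi,\mu)=\Prob_\mu(H_i<\infty)\,v_i(\pi)$, and the first factor does not depend on $\pi_i$. Hence $\pi$ is a PFNE if and only if $v_i(x,\pi_{-i})\le v_i(\pi)$ for all $i\in V$ and $x\in\Xi_i$.
\end{lemma}

\begin{proof}
If $H_i=\infty$, the frequency of $i$ is zero. If $H_i<\infty$, the chain restarts from $i$, and by the ergodic theorem the frequency is almost surely $\rho_i(\pi)$. Row $i$ is not used before time $H_i$. The stated condition is therefore sufficient. The prior concentrated at $i$ shows that it is necessary.
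\end{proof}

\begin{example}\label{ex:triangles}
Player 1 is a passer and player 2 is a holder. Player 1 sends the buck to 2 with probability $p$ and otherwise along the forced route $1\to3\to4\to1$. Player 2 sends it to 1 with probability $q$ and otherwise along the forced route $2\to5\to6\to2$. Let $p,q\in[\frac12,1]$. There is one recurrent class, the prior is irrelevant, and
\[
\rho_1=\frac{q}{3p+3q-4pq},\qquad \rho_2=\frac{p}{3p+3q-4pq}.
\]
The best reply of player 1 is $p=1$ if $q<\frac34$, and $p=\frac12$ if $q>\frac34$. The best reply of player 2 is $q=\frac12$ if $p<\frac34$, and $q=1$ if $p>\frac34$. Thus profitable deviations cycle around the four corners of the square, and no potential exists. The only equilibrium is $p=q=\frac34$. If either of the two players is restricted to $\{\frac12,1\}$, there is no equilibrium at all.
\end{example}

\section{Markov chains and spanning forests.}\label{se:forests}

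The weight of a spanning forest $f$ is $\omega_\pi(f)=\prod_{(j,l)\in f}\pi_{jl}$. We use the following form of the matrix-tree theorem \cite{Cha}.

\begin{theorem}[Matrix-forest theorem]\label{th:forest}
Let $\pi$ be a stochastic matrix and $R\subseteq V$. The minor of $I-\pi$ obtained by deleting the rows and columns in $R$ equals the total weight of the spanning forests whose set of roots is $R$.
\end{theorem}

Let $F_k(\pi)$ be the total weight of the spanning forests with $k$ roots, and let $F_k^i(\pi)$ be the total weight of those among them in which $i$ is a root. Define
\[
D_\pi(\lambda)=\sum_{k=1}^nF_k(\pi)\lambda^k,\qquad D^i_\pi(\lambda)=\sum_{k=1}^nF^i_k(\pi)\lambda^k.
\]
Both are positive for $\lambda>0$, because $F_n=F_n^i=1$. No edge of a forest leaves a root, so $D_\pi^i$ does not depend on $\pi_i$. For trees we abbreviate $F=F_1$ and $\Omega_i=F_1^i$. Sorting the trees by the edge that leaves $i$ gives
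\begin{equation}\label{eq:affine}
F(x,\pi_{-i})=\Omega_i(\pi)+\sum_{j\ne i}x_j\,w_{ij}(\pi).
\end{equation}
The coefficients $\Omega_i(\pi)$ and $w_{ij}(\pi)$ are nonnegative and do not depend on $\pi_i$. The product $\pi_{ij}w_{ij}(\pi)$ is the total weight of the trees that contain $(i,j)$.

The next lemma is known \cite{CA,LR}. We recall its short proof.

\begin{lemma}\label{le:forest}
Let $\pi$ be a stochastic matrix and $i\in V$.
\begin{enumerate}
\item[(a)] $\rho_i(\pi)=\lim_{\lambda\downarrow0}D^i_\pi(\lambda)/D_\pi(\lambda)$.
\item[(b)] $F(\pi)>0$ if and only if $\pi$ has a single recurrent class. In that case $\rho_i(\pi)=\Omega_i(\pi)/F(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand in principal minors of $I-\pi$ and apply Theorem~\ref{th:forest}. The matrix $(1+\lambda)I-\pi$ has determinant $D_\pi(\lambda)$, and its $(i,i)$ cofactor is $D^i_\pi(\lambda)/\lambda$. By Cramer's rule,
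\[
\frac{D^i_\pi(\lambda)}{D_\pi(\lambda)}=\frac{\lambda}{1+\lambda}\sum_{t\ge0}(1+\lambda)^{-t}\,\Prob_i(X_t=i).
\]
This is an Abel mean of a sequence whose Ces\`aro limit is $\rho_i(\pi)$.

(b) The root of a tree of positive weight is accessible from every vertex, so it lies in every recurrent class. Conversely, if there is one recurrent class, any of its vertices is accessible from everywhere, and a tree of shortest paths to it has positive weight. The formula follows from (a).
\end{proof}

\section{Games with one type of player.}\label{se:onetype}

\subsection{A lexicographic potential.}

Define the continuous map $\Phi\colon\Xi\to\R^n$ by
\[
\Phi_k(\pi)=\frac{F_k(\pi)}{\prod_{j\in V}|r_j(\pi_j)|},\qquad k=1,\dots,n.
\]
For $a,b\in\R^n$, write $a\succ b$ if $a\neq b$ and the first nonzero coordinate of $a-b$ is positive.

\begin{theorem}\label{th:lex}
Let $\pi,\pi'\in\Xi$ differ only in row $i$, and suppose that $v_i(\pi')>v_i(\pi)$. Then $\Phi(\pi')\succ\Phi(\pi)$ if $i$ is a passer, and $\Phi(\pi)\succ\Phi(\pi')$ if $i$ is a holder.
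\end{theorem}

\begin{proof}
If $i$ is a passer, then $|r_i(\pi_i')|\rho_i(\pi')<|r_i(\pi_i)|\rho_i(\pi)$. By Lemma~\ref{le:forest}(a), for all sufficiently small $\lambda>0$,
\[
|r_i(\pi_i')|\,\frac{D^i_{\pi'}(\lambda)}{D_{\pi'}(\lambda)}<|r_i(\pi_i)|\,\frac{D^i_{\pi}(\lambda)}{D_{\pi}(\lambda)}.
\]
Cancel the positive factor $D^i_{\pi'}(\lambda)=D^i_\pi(\lambda)$, take reciprocals, and divide by $\prod_{j\ne i}|r_j(\pi_j)|$. We obtain
\[
\sum_{k=1}^n\big(\Phi_k(\pi')-\Phi_k(\pi)\big)\lambda^k>0
\]
for all sufficiently small $\lambda>0$. The first nonzero coefficient of this polynomial must then be positive. If $i$ is a holder, the same argument applies with $\pi$ and $\pi'$ exchanged.
\end{proof}

\subsection{Existence of equilibria with one type.}

\begin{theorem}\label{th:onetype}
If all players are passers, or all players are holders, then the game has a PFNE.
\end{theorem}

\begin{proof}
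Suppose that all players are holders. Let $K_0=\Xi$ and, for $k=1,\dots,n$, let $K_k$ be the set of minimizers of $\Phi_k$ on $K_{k-1}$. By continuity each $K_k$ is nonempty and compact. If $\pi\in K_n$, no $\pi'\in\Xi$ satisfies $\Phi(\pi)\succ\Phi(\pi')$. By Theorem~\ref{th:lex} and Lemma~\ref{le:prior}, $\pi$ is a PFNE. For passers, take maximizers instead.
\end{proof}

The lack of lower semicontinuity observed in \cite[Example~7]{CQS} cannot be cured by a better real-valued potential.

\begin{example}
All players are passers and the prior is uniform. The moves $4\to5\to1$ and $6\to3$ are forced. Player 1 sends the buck to 4 with probability $z\in\{0,\frac12\}$ and otherwise to 2. Player 2 sends it to 3 with probability $p\in[0,1]$ and otherwise to 1. Player 3 sends it to 1 with probability $q\in[0,1]$ and otherwise to 6. For $0<\eps<1$, consider the profiles $(z,p,q)$ given by
\[
(0,0,0)\to(\tfrac12,0,0)\to(\tfrac12,\eps,0)\to(\tfrac12,\eps,\eps)\to(0,\eps,\eps).
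\]
Each step is profitable. The first raises $\E_1[T_1]$ from $2$ to $\frac52$. The second makes player 2 transient. The third raises $\E_3[T_3]$ above $2$. The fourth raises $\E_1[T_1]$ from $(7-\eps)/2$ to $4-\eps$. Hence any real function $\Psi$ that decreases along profitable deviations satisfies
\[
\Psi(0,\eps,\eps)<\Psi(\tfrac12,0,0)<\Psi(0,0,0),
\]
and it is not lower semicontinuous at $(0,0,0)$.
\end{example}

For holders, compactness is needed even to obtain approximate equilibria.

\begin{example}
Players 1 and 2 are holders. Player 1 sends the buck to 2 with probability $p$ and otherwise along $1\to3\to1$. Player 2 sends it to 1 with probability $q$ and otherwise along $2\to4\to2$. Take the noncompact strategy sets $p,q\in(0,\frac12]$. Then
\[
\rho_1=\frac{q}{2(p+q-pq)},\qquad\rho_2=\frac{p}{2(p+q-pq)}.
\]
Since $pq\le(p+q)/4$, we have $\rho_1+\rho_2\le\frac23$. Each player can approach $\frac12$ by lowering her own probability, so there is no $\eps$-equilibrium for $\eps<\frac16$. In particular, Corollary~3 of \cite{CQS}, which asserts that $\eps$-equilibria exist for arbitrary strategy sets, requires an additional hypothesis.
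\end{example}

\section{Games with both types of players.}\label{se:twotypes}

Throughout this section each $\Xi_i$ is convex and each $r_i$ is concave. Let $N_i=\bigcup_{x\in\Xi_i}\supp x$. By convexity we can fix a strategy $\bar x_i\in\Xi_i$ whose support is all of $N_i$.

\begin{definition}
A nonempty set $B\subseteq V$ is a \emph{trap} if $N_i\subseteq B$ for every passer $i\in B$, and $\Xi_i\cap\Delta(B)\ne\emptyset$ for every holder $i\in B$.
\end{definition}

The set $V$ is a trap. Moreover, for every $\pi\in\Xi$,
\begin{equation}\label{eq:trap}
\text{a closed set of $\pi$ in which every passer $i$ has $\supp\pi_i=N_i$ is a trap.}
\end{equation}

\subsection{Games without disjoint traps.}

In this subsection we assume that any two traps intersect. For $0<\eps<1$, let
\[
\Xi_i^\eps=\begin{cases}(1-\eps)\,\Xi_i+\eps\,\bar x_i&\text{if $i$ is a passer},\\ \Xi_i&\text{if $i$ is a holder},\end{cases}
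\qquad\Xi^\eps=\prod_{i\in V}\Xi_i^\eps .
\]
Each $\Xi_i^\eps$ is a compact convex subset of $\Xi_i$ that contains $\bar x_i$. We consider the auxiliary game on $\Xi^\eps$ in which player $i$ maximizes $r_i(\pi_i)/F(\pi)$. Compared with $v_i=r_i\Omega_i/F$, this payoff omits the factor $\Omega_i$, and so it also disciplines the transient players.

\begin{lemma}\label{le:aux}
For each $\eps\in(0,1)$ there is $\pi^\eps\in\Xi^\eps$ such that $F(\pi^\eps)>0$ and
\begin{equation}\label{eq:aux}
r_i(\pi_i^\eps)\,F(x,\pi^\eps_{-i})\ \ge\ r_i(x)\,F(\pi^\eps)\qquad\text{for all }i\in V,\ x\in\Xi_i^\eps.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:trap}, every recurrent class of a profile in $\Xi^\eps$ is a trap. Distinct classes are disjoint, so there is only one. Lemma~\ref{le:forest}(b) gives $F>0$ on $\Xi^\eps$, and the auxiliary payoffs are therefore continuous.

For $\theta\in\R$, the set of $x\in\Xi_i^\eps$ with $r_i(x)/F(x,\pi_{-i})\ge\theta$ is the set where $r_i(x)-\theta F(x,\pi_{-i})\ge0$. It is convex, because $r_i$ is concave and \eqref{eq:affine} is affine in $x$. A game with nonempty compact convex strategy sets, and with continuous payoffs that are quasi-concave in the own strategy, has a Nash equilibrium \cite{Deb,Gli}. Clearing denominators in the equilibrium inequalities gives \eqref{eq:aux}.
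\end{proof}

The function $F$ may vanish on the closure of $\bigcup_\eps\Xi^\eps$. The next lemma shows that the equilibria stay away from its zeros.

\begin{lemma}\label{le:key}
Let $\eps_k\to0$, and suppose that the profiles $\pi^k=\pi^{\eps_k}$ of Lemma~\ref{le:aux} converge to $\pi$. Then $F(\pi)>0$.
\end{lemma}

\begin{proof}
Put $\delta=n^{1-n}$. For each $k$, some spanning tree has weight at least $\delta F(\pi^k)$ under $\pi^k$. Passing to a subsequence, we may assume that it is always the same tree $\tau$. It suffices to prove that $\pi_{ij}>0$ for every edge $(i,j)\in\tau$, since then $F(\pi)\ge\omega_\pi(\tau)>0$.

Suppose that $(i,j)\in\tau$ and $\pi_{ij}=0$. As $\tau$ is one of the trees containing $(i,j)$,
\begin{equation}\label{eq:share}
\pi^k_{ij}\,w_{ij}(\pi^k)\ \ge\ \delta F(\pi^k)>0,\qquad\text{while}\qquad\pi^k_{ij}\to0.
\end{equation}
So an edge of vanishing probability carries a fixed share of $F$. We show that a passer would use this edge more, and a holder would abandon it.

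\smallskip\noindent
\textsc{Case 1:} $i$ is a passer. By \eqref{eq:share} we have $j\in N_i$, so the $j$-th coordinate $\bar x_{ij}$ of $\bar x_i$ is positive. Apply \eqref{eq:aux} with $x=\bar x_i$, recalling that $r_i<0$. Together with \eqref{eq:affine} and \eqref{eq:share}, this gives
\[
\frac{|r_i(\bar x_i)|}{|r_i(\pi_i^k)|}\ \ge\ \frac{F(\bar x_i,\pi^k_{-i})}{F(\pi^k)}\ \ge\ \frac{\bar x_{ij}\,w_{ij}(\pi^k)}{F(\pi^k)}\ \ge\ \frac{\delta\,\bar x_{ij}}{\pi^k_{ij}}.
\]
The left side converges to the finite number $|r_i(\bar x_i)|/|r_i(\pi_i)|$, and the right side tends to infinity. This is a contradiction.

\smallskip\noindent
\textsc{Case 2:} $i$ is a holder. The limit strategy $\pi_i$ belongs to $\Xi_i=\Xi_i^{\eps_k}$. For large $k$ define
\[
\theta_k=\max\Big\{1,\ \max_{l\in\supp\pi_i}\frac{\pi_{il}}{\pi^k_{il}}\Big\}.
\]
Then $\theta_k\to1$, and $\pi_{il}\le\theta_k\pi^k_{il}$ for every $l$. Using $\pi_{ij}=0$, \eqref{eq:affine}, and \eqref{eq:share}, we get
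\begin{align*}
F(\pi_i,\pi^k_{-i})&=\Omega_i(\pi^k)+\sum_{l\ne i,j}\pi_{il}\,w_{il}(\pi^k)\\
&\le\theta_k\big(F(\pi^k)-\pi^k_{ij}\,w_{ij}(\pi^k)\big)\ \le\ \theta_k(1-\delta)F(\pi^k).
\end{align*}
Now \eqref{eq:aux} with $x=\pi_i$ yields $r_i(\pi_i)\le\theta_k(1-\delta)\,r_i(\pi_i^k)$. In the limit, $r_i(\pi_i)\le(1-\delta)\,r_i(\pi_i)$, which contradicts $r_i(\pi_i)>0$.
\end{proof}

\begin{proposition}\label{pr:onetrap}
If any two traps intersect, then the game has a PFNE with a single recurrent class.
\end{proposition}

\begin{proof}
By compactness of $\Xi$, there are $\eps_k\to0$ and $\pi\in\Xi$ as in Lemma~\ref{le:key}. Thus $F(\pi)>0$, and $\pi$ has one recurrent class. Fix $i\in V$ and $x\in\Xi_i$. Apply \eqref{eq:aux} to $x$ if $i$ is a holder, and to $(1-\eps_k)x+\eps_k\bar x_i$ if she is a passer. Letting $k\to\infty$, we obtain
\begin{equation}\label{eq:limit}
r_i(\pi_i)\,F(x,\pi_{-i})\ \ge\ r_i(x)\,F(\pi).
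\end{equation}
If $F(x,\pi_{-i})>0$, then Lemma~\ref{le:forest}(b) and \eqref{eq:limit} give
\[
v_i(x,\pi_{-i})=\frac{r_i(x)\,\Omega_i(\pi)}{F(x,\pi_{-i})}\le\frac{r_i(\pi_i)\,\Omega_i(\pi)}{F(\pi)}=v_i(\pi).
\]
If $F(x,\pi_{-i})=0$, then \eqref{eq:limit} forces $r_i(x)\le0$, and \eqref{eq:affine} forces $\Omega_i(\pi)=0$. Hence $v_i(x,\pi_{-i})\le0=v_i(\pi)$. Lemma~\ref{le:prior} concludes the proof.
\end{proof}

\subsection{Existence of equilibria with two types.}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let every strategy set $\Xi_i$ be compact and convex, and let every reward $r_i$ be continuous, concave, and either strictly positive or strictly negative. Then the game has a PFNE.
\end{theorem}

\begin{proof}
Choose pairwise disjoint traps $B_1,\dots,B_m$ with $m$ as large as possible. Among such families, take one whose union has the largest cardinality. Let $Z=V\setminus(B_1\cup\dots\cup B_m)$.

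\smallskip\noindent
\emph{The profile.} For each $\ell$, consider the game on the vertex set $B_\ell$ with strategy sets $\Xi_i\cap\Delta(B_\ell)$. These sets are nonempty, compact, and convex, and for passers they equal $\Xi_i$. A trap of this restricted game is therefore a trap of the original game. If two of them were disjoint, they could replace $B_\ell$ and increase $m$. So Proposition~\ref{pr:onetrap} provides a PFNE $(\pi_i)_{i\in B_\ell}$ of the restricted game. Complete the profile by setting $\pi_i=\bar x_i$ for $i\in Z$. Each $B_\ell$ is closed under $\pi$.

\smallskip\noindent
\emph{From every $i\in Z$, at least two of the sets $B_\ell$ are accessible.} Let $A$ be the set of vertices accessible from $i$. If the claim fails, then $A\subseteq Z\cup B_\ell$ for some $\ell$. Every $j\in A\cap Z$ has $N_j=\supp\pi_j\subseteq A$, and $B_\ell$ is a trap, so $A\cup B_\ell$ is a trap. It is disjoint from the other members of the family and strictly contains $B_\ell$. This contradicts the maximality of the union and proves the claim. In particular, every $i\in Z$ is transient and has $v_i(\pi)=0$.

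\smallskip
Now fix $i\in V$ and $x\in\Xi_i$, and let $\pi'=(x,\pi_{-i})$. By Lemma~\ref{le:prior}, it remains to show that $v_i(\pi')\le v_i(\pi)$.

\smallskip\noindent
\textsc{Case 1:} $i\in B_\ell$ and $x\in\Delta(B_\ell)$. Under both profiles, the chain started at $i$ stays in $B_\ell$. The inequality is then the equilibrium condition of the restricted game.

\smallskip\noindent
\textsc{Case 2:} $i\in B_\ell$ and $x_j>0$ for some $j\notin B_\ell$. Since $B_\ell$ is a trap, $i$ is a holder. Either $j$ lies in another member of the family or the claim applies to $j$. In both cases, the graph of $\pi$ contains a path, possibly of length zero, from $j$ to some $B_{\ell'}$ with $\ell'\ne\ell$. This path avoids the closed set $B_\ell$, so it is still present under $\pi'$. The set $B_{\ell'}$ is still closed. Thus $i$ is transient under $\pi'$, and $v_i(\pi')=0\le v_i(\pi)$.

\smallskip\noindent
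\textsc{Case 3:} $i\in Z$ is a passer. Then $v_i(\pi')\le0=v_i(\pi)$.

\smallskip\noindent
\textsc{Case 4:} $i\in Z$ is a holder. Suppose that $i$ belongs to a recurrent class $C$ of $\pi'$. Each $B_\ell$ is closed under $\pi'$ and does not contain $i$, so $C\subseteq Z$. Every passer $j\in C$ plays $\bar x_j$, so $C$ is a trap by \eqref{eq:trap}. This contradicts the maximality of $m$. Hence $i$ is transient under $\pi'$, and $v_i(\pi')=0=v_i(\pi)$.
\end{proof}

In particular, a PFNE exists on every directed graph with positive out-degrees, for every division of the vertices into passers and holders, when each player may randomize freely among her out-neighbors.

\subsection{Two further examples.}

Example~\ref{ex:triangles} shows that convexity is needed in Theorem~\ref{th:main}. We next show that one cannot simply take a limit of discounted equilibria.

\begin{example}
Player 1 is a holder who may randomize between vertex 2 and the forced route $1\to3\to4\to1$. Player 2 is a passer who sends the buck to the absorbing vertex 5 with probability $p\in[0,1]$ and otherwise to 1. With discount factor $\beta\in(0,1)$, the discounted number of visits to $i$, starting from $i$, is $1/(1-\E_i[\beta^{T_i}])$.

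Let player 1 always choose vertex 3, and let $p=1-\beta$. Both options of player 1 give $\E_1[\beta^{T_1}]=\beta^3$, and the buck never returns to player 2 whatever she does. This is a discounted equilibrium for every prior. Its limit as $\beta\to1$ has $p=0$, and there player 1 can raise $\rho_1$ from $\frac13$ to $\frac12$.
\end{example}

Nor is quasi-concavity enough. It matters that each player's preference is monotone in her frequency.

\begin{example}
Three players lie on a directed triangle. Player $i$ forwards the buck with probability $p_i\in[0,1]$ and otherwise keeps it. She minimizes the distance between her expected frequency and $\frac25$, which is a quasi-convex function of $p_i$. In a prior-free equilibrium, $p_i$ would minimize $|\rho_i-\frac25|$.

If all $p_i$ are positive, then $\rho_i$ is proportional to $1/p_i$. Some player has $\rho_i\le\frac13$, and she can reach $\frac25$ by lowering $p_i$. If exactly one $p_i$ vanishes, that player has $\rho_i=1$ and can reach $\frac25$ by raising $p_i$. If two or more vanish, each of those players has $\rho_i=1$ and prefers the value $0$, which she obtains by forwarding. So no prior-free equilibrium exists.
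\end{example}

\section{Stochastic games with local rewards.}\label{se:stochastic}

We now let the players decide anew at each visit. Player $i$ controls state $i$ and has a nonempty compact action set $A_i\subseteq\Delta(V)\times\R$. If she chooses $(x,y)\in A_i$ at state $i$, then she receives $y$, the others receive zero, and the next state is drawn from $x$. Strategies may randomize and depend on the whole history. Let $\gamma_i^T(\sigma,\mu)$ be the expected average payoff of player $i$ over the first $T$ stages under the profile $\sigma$.

\begin{definition}
A stationary profile $\sigma$ is a \emph{uniform equilibrium} if, for every player $i$ and every prior $\mu$,
\[
\limsup_{T\to\infty}\ \sup_{\sigma_i'}\ \gamma_i^T(\sigma_i',\sigma_{-i},\mu)\ \le\ \lim_{T\to\infty}\gamma_i^T(\sigma,\mu),
\]
where the supremum is over all strategies of player $i$.
\end{definition}

Such a profile is an exact equilibrium for the long-run average payoff. It is also subgame perfect, because it is stationary and the prior is arbitrary.

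\begin{lemma}\label{le:dynamic}
Suppose that the players other than $i$ use stationary strategies $\sigma_{-i}$, with mean transition rows $\pi_{-i}$. Let $g=\sup_{(x,y)\in A_i}y\,\rho_i(x,\pi_{-i})$. Then, for every $\mu$,
\[
\limsup_{T\to\infty}\ \sup_{\sigma_i'}\ \gamma_i^T(\sigma_i',\sigma_{-i},\mu)\le g\,\Prob_\mu(H_i<\infty).
\]
\end{lemma}

\begin{proof}
The law of $H_i$ does not depend on the strategy of player $i$. Let $b_j=\Prob_j(H_i=\infty)$ and $S=\{j:b_j=0\}$. Let $h_j=\E_j[H_i]$ for $j\in S$, which is finite, and let $h_j=0$ for $j\notin S$. For $j\ne i$ we have $b_j=\pi_j\cdot b$. For $j\in S\setminus\{i\}$ we have $\pi_j\in\Delta(S)$ and $h_j=1+\pi_j\cdot h$. Also, $\rho_i(x,\pi_{-i})$ equals $1/(1+x\cdot h)$ if $x\cdot b=0$, and equals zero otherwise.

Fix $\kappa>g$. The set of $(x,y)\in A_i$ with $y\ge\kappa(1+x\cdot h)$ is compact, and $x\cdot b>0$ on it. Hence there is $K\ge0$ such that
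\begin{equation}\label{eq:K}
y-\kappa(1+x\cdot h)\le K\,x\cdot b\qquad\text{for all }(x,y)\in A_i.
\end{equation}
Put $\phi=\kappa h+Kb$, so that $\phi_i=0$. Start the play at $i$, let $Y_t$ be the payoff of player $i$ at stage $t$, and let $\mathcal F_t$ be the history up to $X_t$. We claim that, under any strategy of player $i$,
\begin{equation}\label{eq:drift}
\E\big[Y_t-\kappa+\phi_{X_t}-\phi_{X_{t+1}}\,\big|\,\mathcal F_t\big]\le0.
\end{equation}
At state $i$ this follows from \eqref{eq:K}. At a state in $S\setminus\{i\}$ the left side is zero. At a state $j\notin S$ it equals $-\kappa(1+\pi_j\cdot h)$, which is nonpositive if $\kappa\ge0$. If $\kappa<0$, then $g<0$, so every action of player $i$ is supported in $S$ and the play never leaves $S$. This proves \eqref{eq:drift}.

Summing, the expected total payoff in $T$ stages from state $i$ is at most $\kappa T+\|\phi\|_\infty$. Player $i$ receives nothing before time $H_i$, so for a general prior
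\[
T\,\gamma_i^T(\sigma_i',\sigma_{-i},\mu)\le\kappa\,\E_\mu\big[(T-H_i)^+\big]+\|\phi\|_\infty .
\]
The right side does not depend on $\sigma_i'$. Divide by $T$, let $T\to\infty$, and then let $\kappa\downarrow g$.
\end{proof}

Take $A_i=\{(x,r_i(x)):x\in\Xi_i\}$. Lemmas~\ref{le:prior} and~\ref{le:dynamic} show that every PFNE, and in particular those of Theorems~\ref{th:onetype} and~\ref{th:main}, is a uniform equilibrium. For finite action sets, no condition on the rewards is needed.

\begin{theorem}\label{th:stochastic}
If all the sets $A_i$ are finite, then the stochastic game has a stationary uniform equilibrium. If the rewards are all nonnegative or all nonpositive, it can be chosen deterministic.
\end{theorem}

\begin{proof}
Let $y_i^*$ be the largest reward in $A_i$. Define $A_i'\subseteq A_i$ to be all of $A_i$ if $y_i^*<0$, the set of actions with positive reward if $y_i^*>0$, and a single action with reward zero if $y_i^*=0$. Let $\Xi_i$ be the projection of $\conv A_i'$ on $\Delta(V)$. If $y_i^*\ne0$, put
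\[
r_i(x)=\max\{y:(x,y)\in\conv A_i'\}.
\]
This function is concave and piecewise affine on the polytope $\Xi_i$, hence continuous, and it has the sign of $y_i^*$. If $y_i^*=0$, then $\Xi_i$ is a singleton and we assign a fictitious reward $1$ or $-1$.

Theorem~\ref{th:main} gives a PFNE $\pi$. If $y_i^*\ne0$, let $\sigma_i$ be a lottery on $A_i'$ with mean $(\pi_i,r_i(\pi_i))$, and put $g_i=v_i(\pi)$. If $y_i^*=0$, let $\sigma_i$ be the only action in $A_i'$, and put $g_i=0$. By Lemma~\ref{le:prior},
\[
\lim_{T\to\infty}\gamma_i^T(\sigma,\mu)=g_i\,\Prob_\mu(H_i<\infty).
\]
Moreover, $y\,\rho_i(x,\pi_{-i})\le g_i$ for every $(x,y)\in A_i$. If $y_i^*\ne0$ and $(x,y)\in A_i'$, this holds because $y\le r_i(x)$ and $\pi$ is a PFNE. In all other cases it holds because $y\le0\le g_i$. By Lemma~\ref{le:dynamic}, $\sigma$ is a uniform equilibrium.

If the rewards have a common weak sign, repeat the construction with $A_i'$ in place of $\conv A_i'$, and give the fictitious rewards that same sign. All players then have one type. Theorem~\ref{th:onetype} applies, and each $\sigma_i$ is a single action.
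\end{proof}

We do not know whether Theorem~\ref{th:main} extends to all continuous concave rewards, including those that vanish somewhere on a curved or polyhedral strategy set. Case~2 of Lemma~\ref{le:key} uses the positivity of the reward at the limit strategy.

\begin{thebibliography}{99}\small

\bibitem{Bla} D. Blackwell. Discrete dynamic programming. \emph{Ann. Math. Statist.} 33 (1962), 719--726.

\bibitem{BP} S. Brin and L. Page. The anatomy of a large-scale hypertextual Web search engine. \emph{Comput. Networks ISDN Systems} 30 (1998), 107--117.

\bibitem{CCCF} C. Catalano, M. Castaldo, G. Como, and F. Fagnani. On a network centrality maximization game. \emph{Math. Oper. Res.}, published online 2024.

\bibitem{Cha} S. Chaiken. A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{CA} P. Chebotarev and R. Agaev. Forest matrices around the Laplacian matrix. \emph{Linear Algebra Appl.} 356 (2002), 253--274.

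\bibitem{CQS} R. Cominetti, M. Quattropani, and M. Scarsini. The buck-passing game. \emph{Math. Oper. Res.}, doi:10.1287/moor.2021.1186. Statement numbers refer to the preprint arXiv:1808.03206.

\bibitem{Deb} G. Debreu. A social equilibrium existence theorem. \emph{Proc. Natl. Acad. Sci. USA} 38 (1952), 886--893.

\bibitem{Fin} A. M. Fink. Equilibrium in a stochastic $n$-person game. \emph{J. Sci. Hiroshima Univ. Ser. A-I Math.} 28 (1964), 89--93.

\bibitem{Gli} I. L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.} 3 (1952), 170--174.

\bibitem{HS} J. Hopcroft and D. Sheldon. Network reputation games. Technical report, Cornell University, 2008.

\bibitem{JMS} Y. Jin, V. Muthukumar, and A. Sidford. The complexity of infinite-horizon general-sum stochastic games. \emph{Proc. ITCS}, 2023; arXiv:2204.04186.

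\bibitem{KFSV} J. Kuipers, J. Flesch, G. Schoenmakers, and K. Vrieze. Subgame-perfection in recursive perfect information games, where each player controls one state. \emph{Internat. J. Game Theory} 45 (2016), 205--237.

\bibitem{LR} F. T. Leighton and R. L. Rivest. Estimating a probability using finite memory. \emph{IEEE Trans. Inform. Theory} 32 (1986), 733--742.

\bibitem{MS} D. Monderer and L. S. Shapley. Potential games. \emph{Games Econom. Behav.} 14 (1996), 124--143.

\bibitem{Ney} A. Neyman. Lim-average equilibrium in stochastic games. arXiv:2612.15000, 2026.

\bibitem{Sel} R. Selten. Reexamination of the perfectness concept for equilibrium points in extensive games. \emph{Internat. J. Game Theory} 4 (1975), 25--55.

\bibitem{SV} E. Solan and N. Vieille. Deterministic multi-player Dynkin games. \emph{J. Math. Econom.} 39 (2003), 911--929.

\bibitem{TR} F. Thuijsman and T. E. S. Raghavan. Perfect information stochastic games and related classes. \emph{Internat. J. Game Theory} 26 (1997), 403--408.

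\bibitem{Zie} W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200 (1998), 135--183.

\end{thebibliography}

\appendix
\section{List of symbols.}

\begin{tabular}{ll}
$A_i$ & action set of player $i$ in the stochastic game\\
$B_\ell$, $Z$ & traps of a maximal family, and the remaining vertices\\
$D_\pi$, $D^i_\pi$ & generating polynomials of $F_k(\pi)$ and $F_k^i(\pi)$\\
$F_k$, $F_k^i$ & weight of the forests with $k$ roots, and of those with $i$ as a root\\
$F$, $\Omega_i$ & weight of the spanning trees, and of those rooted at $i$\\
$H_i$, $T_i$ & hitting time and return time of $i$\\
$N_i$, $\bar x_i$ & union of the supports in $\Xi_i$, and a strategy with that support\\
$r_i$, $u_i$, $v_i$ & reward per visit, payoff, and payoff when the buck starts at $i$\\
$w_{ij}$ & coefficient of $\pi_{ij}$ in $F$, see \eqref{eq:affine}\\
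$\Xi_i$, $\Xi_i^\eps$ & strategy set, and strategy set with trembles\\
$\rho_i$ & frequency of $i$ when the buck starts at $i$\\
$\Phi$ & lexicographic potential
\end{tabular}

\end{document}
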